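# The Sabatini–Tolman path formula by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabatini and Tolman express the fixed-point restrictions of the canonical classes of a Hamiltonian torus manifold as sums over paths. Their proof rests on Kirwan's basis theorem, and so on equivariant Morse theory. We prove their theorem in full generality from the ordinary weak Morse inequalities. After evaluation at a generic element of the Lie algebra, classes of degree $2k$ lie in a vector space of functions on fixed points. The Morse inequalities bound its dimension, and the canonical classes attain the bound. Hence a function in this space is determined by its values at the points of index at most $2k$, and the formula follows. The same lemma gives a short proof of their reduced path formula for towers of fibrations.

## 1. The theorem

Let a compact torus $T$ with Lie algebra $\mathfrak t$ act on a compact symplectic manifold $(M,\omega)$, with finite fixed set $V=M^T$ and moment map $\psi\colon M\to\mathfrak t^*$. Thus $\iota_\zeta\omega=-d\psi^\zeta$, where $\iota_\zeta$ is contraction with the vector field generated by $\zeta\in\mathfrak t$.

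Fix a *generic* $\xi\in\mathfrak t$, meaning that no isotropy weight at a fixed point vanishes on $\xi$, and put $\varphi=\psi^\xi$. For $p\in V$, let $\lambda(p)$ be the number of weights at $p$ that are positive on $\xi$, and let $\Lambda_p$ be their product. The restriction $\beta(p)$ of an equivariant class $\beta$ to $p$ is a polynomial on $\mathfrak t$.

Let $A\subset\mathbb R$ be a subring. A *canonical class* at $p$ is a class $\alpha_p\in H_T^{2\lambda(p)}(M;A)$ such that

$$
\alpha_p(p)=\Lambda_p,\qquad \alpha_p(r)=0\quad\text{for all } r\in V\setminus\{p\}\text{ with }\lambda(r)\le\lambda(p). \tag{1}
$$

Assume that canonical classes exist at all fixed points of $M$. Write $p\to r$ if $\lambda(r)=\lambda(p)+1$ and $\alpha_p(r)\ne0$. Let $\Sigma(p,q)$ be the set of paths $\gamma=(p=\gamma_1\to\cdots\to\gamma_{|\gamma|+1}=q)$, including the path of length zero when $p=q$.

**Theorem 1** (Sabatini–Tolman [ST, Theorem 0.3]). *Let $p,q\in V$, and choose a class $w_r\in H^2_T(M;\mathbb R)$ for each $r\in V$. Suppose that $w_{\gamma_i}(q)\neq w_{\gamma_i}(\gamma_i)$ for all $\gamma\in\Sigma(p,q)$ and $1\le i\le|\gamma|$. Then*

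$$
\alpha_p(q)=\Lambda_q\sum_{\gamma\in\Sigma(p,q)}\ \prod_{i=1}^{|\gamma|}
\frac{w_{\gamma_i}(\gamma_{i+1})-w_{\gamma_i}(\gamma_i)}{w_{\gamma_i}(q)-w_{\gamma_i}(\gamma_i)}\cdot
\frac{\alpha_{\gamma_i}(\gamma_{i+1})}{\Lambda_{\gamma_{i+1}}}. \tag{2}
$$

### Previous proofs

Guillemin and Zara [GZ] found an earlier path formula for GKM manifolds. Goldin and Tolman [GT, Theorem 1.2] proved (2) when every $w_r$ is $[\omega+\psi]$, using Kirwan's basis theorem, dual canonical classes and the Atiyah–Bott–Berline–Vergne formula. Zara [Z] obtained further cases on flag manifolds by taking limits in their formula.

The simplest earlier proof of Theorem 1 that I know is the one in [ST]. It has the following steps.

1. Kirwan's theorem [K], quoted as [ST, Lemma 1.2], gives a basis of $H_T^*(M)$ over $H^*(BT)$ that is triangular with respect to $\varphi$. Its proof uses equivariant Morse theory, the equivariant Thom isomorphism, and the Euler class argument that splits the long exact sequences (see [TW]).
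2. It follows that a class vanishing at all fixed points below $p$ restricts at $p$ to a multiple of $\Lambda_p$ [GT, Corollary 2.6].
3. Hence the canonical classes are triangular with respect to $\varphi$ [GT, Lemma 2.8], and so form a module basis [GT, Proposition 2.3].
4. An expansion lemma in this basis [ST, Lemma 1.4] gives a Chevalley-type recurrence.
5. The recurrence is iterated.

### What is new

We replace steps 1–4 by a count of dimensions of real vector spaces. Kirwan's theorem constructs classes, but the hypothesis of Theorem 1 already supplies enough of them. All that remains is an upper bound on dimension, and the ordinary Morse inequalities give it.

The proof uses no equivariant Morse theory, Thom or Euler classes, localization, equivariant formality, module bases or divisibility. It uses no lemma of [ST] or [GT]. Section 2 contains the whole proof. Section 3 applies the same count to towers of fibrations.

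Several ingredients have earlier sources. The differential $d+\iota_\zeta$ appears in Witten [W]. The filtration of functions on the fixed set goes back to Carrell–Lieberman and Puppe (see [CKP]); we need only an elementary inequality about it, which we prove. Harada and Tymoczko [HT, Appendix] recognize bases by comparing degrees with Betti numbers, in a module already known to be free. The final iteration is standard in Schubert calculus and is the one used in [ST].

### Background used

The proof of Theorem 1 quotes three textbook facts. The first two are also background in [GT] and [ST].

**(A) The Cartan model** [GS]. A class in $H_T^{2k}(M;\mathbb R)$ is represented by a polynomial map $\zeta\mapsto\sigma_0(\zeta)+\sigma_2(\zeta)+\dots+\sigma_{2k}(\zeta)$. Here $\sigma_{2j}(\zeta)$ is an invariant $2j$-form, and the sum is annihilated by $d+\iota_\zeta$. The restriction of the class to a fixed point is the value of $\sigma_0$ there. For example, $[\omega+\psi]$ restricts to $\psi(p)$ at $p$.

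**(B) The moment map is Morse** [At]. The invariant function $\varphi$ is a Morse function with critical set $V$, and its index at $p$ is $2\lambda(p)$.

**(C) The weak Morse inequalities** [M, §§3, 5]. Let $c$ be a regular value of a Morse function $f$ on a closed manifold. Then the Betti number $b_i(\{f<c\})$ is at most the number of critical points of index $i$ in $\{f<c\}$.

## 2. Proof of Theorem 1

Extending coefficients to $\mathbb R$ does not change the polynomials $\alpha_p(q)$, so we take $A=\mathbb R$. Call an invariant open set $U\subset M$ *tight* if

$$
b_{2k}(U)\le\#\{r\in U^T:\lambda(r)=k\}\qquad\text{for all }k.
$$

**Lemma 2.** *For each $q\in V$ there is a tight set $U$ with $U^T=\{q\}\cup\{r\in V:\varphi(r)<\varphi(q)\}$.*

*Proof.* Choose an invariant smooth function $\chi$ equal to $1$ near $q$ and to $-1$ near the other fixed points. The form $d\varphi$ has no zero on the compact support of $d\chi$. So for small $\varepsilon>0$, the function $f=\varphi-\varepsilon\chi$ has the same critical points and Hessians as $\varphi$, and $\varphi(q)$ is a regular value of $f$. The set $U=\{f<\varphi(q)\}$ then has the stated fixed points, and it is tight by (B) and (C). ∎

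### The dimension count

Fix a tight set $U$, and fix $\zeta\in\mathfrak t$ with $\Lambda_r(\zeta)\neq0$ for all $r\in V$. Put $D=d+\iota_\zeta$. By Cartan's formula, $D^2=0$ on invariant forms.

Let $Z_k$ be the space of invariant forms $\sigma=\sigma_0+\sigma_2+\dots+\sigma_{2k}$ on $U$ with $D\sigma=0$, where subscripts denote degrees. Let $W_k$ be the space of functions $\sigma_0|_{U^T}$ with $\sigma\in Z_k$. Thus

$$
0=W_{-1}\subset W_0\subset W_1\subset\cdots\subset\mathbb R^{U^T}.
$$

For a class $\beta\in H_T^{2k}(M;\mathbb R)$, define $\bar\beta\colon U^T\to\mathbb R$ by $\bar\beta(r)=\beta(r)(\zeta)$. By (A), $\bar\beta\in W_k$.

**Lemma 3.** *A function in $W_k$ that vanishes on $F_k=\{r\in U^T:\lambda(r)\le k\}$ is zero.*

*Proof.* The top component of any $\sigma\in Z_k$ is closed, so we have a linear map

$$
Z_k\to H^{2k}(U;\mathbb R),\qquad \sigma\mapsto[\sigma_{2k}].
$$

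Suppose that $\sigma$ is in its kernel. If $k=0$, then $\sigma=0$. Otherwise $\sigma_{2k}=d\eta$, and by averaging over $T$ we may take $\eta$ invariant. Then $\sigma-D\eta\in Z_{k-1}$. This form defines the same function on $U^T$ as $\sigma$, because $\iota_\zeta\eta$ vanishes at fixed points. So the kernel contributes only functions in $W_{k-1}$, and

$$
\dim W_k\le\dim W_{k-1}+b_{2k}(U).
$$

Since $U$ is tight, summing gives $\dim W_k\le|F_k|$.

On the other hand, $W_k$ contains $\bar\alpha_p$ for every $p\in F_k$. Order $F_k$ by $\lambda$. By (1), the matrix $(\bar\alpha_p(r))_{p,r\in F_k}$ is triangular with nonzero diagonal entries $\Lambda_p(\zeta)$. So the restriction map $W_k\to\mathbb R^{F_k}$ is surjective. By the dimension bound it is injective. ∎

For $U=M=\mathbb{CP}^n$, this says that a polynomial of degree at most $k$ with $k+1$ roots is zero. The canonical classes play the role of Newton's interpolation polynomials.

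### Two consequences

For $w\in H^2_T(M;\mathbb R)$ and an edge $p\to r$, define the rational function

$$
c_w(p,r)=\big(w(r)-w(p)\big)\,\frac{\alpha_p(r)}{\Lambda_r}.
$$

**Corollary 4.** *Let $U$ be tight, and let $q\in U^T$, $p\in V$ and $w\in H_T^2(M;\mathbb R)$. Then*

$$
\alpha_p(q)=0\quad\text{if }p\notin U, \tag{3}
$$

$$
\big(w(q)-w(p)\big)\,\alpha_p(q)=\sum_{p\to r}c_w(p,r)\,\alpha_r(q). \tag{4}
$$

*Proof.* The vectors $\zeta$ allowed above are dense in $\mathfrak t$, so it suffices to check both identities at such a $\zeta$. Put $k=\lambda(p)$.

If $p\notin U$, then $\bar\alpha_p\in W_k$ vanishes on $F_k$ by (1). Lemma 3 gives (3).

For (4), let $\beta=(w-w(p))\alpha_p$, and consider

$$
g=\bar\beta-\sum_{p\to r}c_w(p,r)(\zeta)\,\bar\alpha_r\ \in W_{k+1}.
$$

Let $s\in F_{k+1}$. If $\lambda(s)\le k$, every term vanishes at $s$, by (1) and because $\beta(p)=0$. If $\lambda(s)=k+1$ and $p\not\to s$, every term vanishes again. If $p\to s$, only the term $r=s$ of the sum survives, and it equals $\bar\beta(s)$. So $g$ vanishes on $F_{k+1}$. Lemma 3 gives $g(q)=0$, which is (4). ∎

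### The induction

Fix $q$ and take $U$ from Lemma 2. We prove (2) by induction on $\lambda(q)-\lambda(p)$. If $\lambda(p)\ge\lambda(q)$, both sides equal $\Lambda_q$ when $p=q$, and both equal $0$ otherwise.

Let $\lambda(p)<\lambda(q)$. If $p\to r$, every path from $r$ to $q$ extends to a path from $p$. So the hypothesis of the theorem holds for $(r,q)$, and by induction (2) holds for each $\alpha_r(q)$ on the right of (4).

Suppose that $\Sigma(p,q)\ne\emptyset$. Then $w_p(q)\neq w_p(p)$. Take $w=w_p$ in (4), divide by $w_p(q)-w_p(p)$, and substitute the formulas for the $\alpha_r(q)$. The result is (2), with the paths grouped by their first edge.

Suppose that $\Sigma(p,q)=\emptyset$. We must show that $\alpha_p(q)=0$. If $p\notin U$, this is (3). If $p\in U$, then $\varphi(p)<\varphi(q)$, so $\psi(p)\neq\psi(q)$. No $r$ with $p\to r$ has a path to $q$, so the right side of (4) is zero by induction. Taking $w=[\omega+\psi]$ gives $(\psi(q)-\psi(p))\,\alpha_p(q)=0$, and hence $\alpha_p(q)=0$.

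This proves Theorem 1. ∎

## 3. Towers of fibrations

The chief application of Theorem 1 in [ST] reduces the set of paths when $M$ is an iterated fibre bundle. The proof there deforms the symplectic forms and then uses equivariant Morse–Bott theory, with Kirwan's injectivity and surjectivity [ST, Lemmas 5.14–5.16]. Tightness involves only Betti numbers, so we can replace those arguments by one inequality.

A *strong symplectic fibration* $\rho\colon N\to B$ of compact Hamiltonian $T$-manifolds is an equivariant fibre bundle with symplectic fibres such that, at each $s\in N^T$,

$$
T_sN\cong T_s\big(\rho^{-1}(\rho(s))\big)\oplus T_{\rho(s)}B
$$

as symplectic representations. The fibre over a fixed point is a compact Hamiltonian $T$-manifold, so it contains a fixed point. Hence if $\xi$ is generic for $N$, it is generic for $B$ and for these fibres. The Morse index of $s$ within its fibre is $2\lambda(s)-2\lambda(\rho(s))$.

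**Lemma 5.** *Let $\rho\colon N\to B$ be a strong symplectic fibration, where $N$ and $B$ have finite fixed sets and $\xi$ is generic for $N$. If $U\subset B$ is tight, then so is $\rho^{-1}(U)$.*

*Proof.* Let $X$ be the fibre. It has no odd cohomology, by (B) and (C). Each component of $B$ is simply connected, since it has a Morse function with no critical point of index one. So the cohomology of the fibres forms a constant local system over $B$, and hence over $U$. The Serre spectral sequence, with $E_2=H^*(U)\otimes H^*(X)$, gives

$$
b_{2k}(\rho^{-1}U)\le\sum_i b_{2i}(U)\,b_{2k-2i}(X)\le\sum_{r\in U^T}b_{2k-2\lambda(r)}(X).
$$

By (B) and (C) on the fibre $\rho^{-1}(r)$, the term indexed by $r$ is at most the number of fixed points $s$ over $r$ with $\lambda(s)=k$. ∎

Now let $M=M_m\to M_{m-1}\to\dots\to M_0=\mathrm{pt}$ be strong symplectic fibrations of compact Hamiltonian $T$-manifolds $(M_j,\omega_j,\psi_j)$ with finite fixed sets. We assume that canonical classes exist only on $M$; Lemmas 2 and 5 do not use them.

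Let $\pi_j\colon M\to M_j$ be the projection, and put $u_j=\pi_j^*[\omega_j+\psi_j]$. For distinct $r,s\in V$, let

$$
h(r,s)=\min\{j:\pi_j(r)\ne\pi_j(s)\}.
$$

For a path $\gamma$, write $h_i=h(\gamma_i,\gamma_{i+1})$.

**Theorem 6** ([ST, Theorem 5.5, part 1]). *For all $p,q\in V$,*

$$
\alpha_p(q)=\Lambda_q\sum_{\substack{\gamma\in\Sigma(p,q)\\ h_1\le\dots\le h_{|\gamma|}}}\ \prod_{i=1}^{|\gamma|}
\frac{u_{h_i}(\gamma_{i+1})-u_{h_i}(\gamma_i)}{u_{h_i}(q)-u_{h_i}(\gamma_i)}\cdot
\frac{\alpha_{\gamma_i}(\gamma_{i+1})}{\Lambda_{\gamma_{i+1}}}.
$$

*Proof.* Let $r\to s$ be an edge, and let $U\subset M_j$ be the set given by Lemma 2 for the point $\pi_j(s)$. By Lemma 5, applied repeatedly, $\pi_j^{-1}(U)$ is tight. It contains $s$, and $\alpha_r(s)\ne0$, so by (3) it contains $r$. Therefore

$$
\pi_j(r)=\pi_j(s)\qquad\text{or}\qquad\psi_j^\xi(\pi_j(r))<\psi_j^\xi(\pi_j(s)).
$$

So for $\gamma\in\Sigma(p,q)$ and $i\le|\gamma|$, either $\pi_j$ is constant on $\gamma_i,\gamma_{i+1},\dots,q$, or $u_j(\gamma_i)\neq u_j(q)$. It follows that $h(\gamma_i,q)=\min_{l\ge i}h_l$. It also follows that the classes $w_r=u_{h(r,q)}$ for $r\neq q$, with $w_q$ arbitrary, satisfy the hypothesis of Theorem 1.

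If $h_1\le\dots\le h_{|\gamma|}$, then $h(\gamma_i,q)=h_i$ for all $i$, and $\gamma$ contributes the stated term to (2). Otherwise $h(\gamma_i,q)<h_i$ for some $i$. Then $w_{\gamma_i}(\gamma_{i+1})=w_{\gamma_i}(\gamma_i)$, and $\gamma$ contributes zero. ∎

Theorems 1 and 6 are thus proved for every coefficient ring $A\subset\mathbb R$. The separate results of [ST] on the Hamiltonian cone and on the integrality of individual summands are not reproved here.

## References

Statement numbers for [GT] and [ST] refer to the arXiv versions.

[At] M. F. Atiyah, *Convexity and commuting Hamiltonians*, Bull. London Math. Soc. 14 (1982), 1–15.

[CKP] J. Carrell, K. Kaveh and V. Puppe, *Vector fields, torus actions and equivariant cohomology*, Pacific J. Math. 232 (2007), no. 1; arXiv:math/0503004.

[GS] V. Guillemin and S. Sternberg, *Supersymmetry and Equivariant de Rham Theory*, Springer, 1999.

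[GT] R. F. Goldin and S. Tolman, *Towards generalizing Schubert calculus in the symplectic category*, J. Symplectic Geom. 7 (2009), 449–473; arXiv:0904.1245.

[GZ] V. Guillemin and C. Zara, *Combinatorial formulas for products of Thom classes*, arXiv:math/0007166.

[HT] M. Harada and J. Tymoczko, *A positive Monk formula in the $S^1$-equivariant cohomology of type A Peterson varieties*, arXiv:0908.3517.

[K] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.

[M] J. Milnor, *Morse Theory*, Princeton University Press, 1963.

[ST] S. Sabatini and S. Tolman, *New techniques for obtaining Schubert-type formulas for Hamiltonian manifolds*, J. Symplectic Geom. 11 (2013); arXiv:1004.4543.

[TW] S. Tolman and J. Weitsman, *On the cohomology rings of Hamiltonian T-spaces*, arXiv:math/9812006.

[W] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982), 661–692.

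[Z] C. Zara, *Positivity of equivariant Schubert classes through moment map degeneration*, arXiv:0904.0902.
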